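\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\mathbf{#1}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\spnewtheorem{myclaim}{Claim}{\itshape}{\upshape}
\spnewtheorem*{pidea}{Proof idea}{\itshape}{\rmfamily}

\begin{document}

\title{Real-Time Pushdown Automata\\and Equivalence in Exponential Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study language equivalence of two deterministic pushdown automata (dpda),
at least one of which is real-time, that is, has no $\eps$-moves.
This problem was shown decidable in the 1980s, but the best published upper
bound is the tower of exponentials that holds for all dpda.
We show that the problem is in $\cl{EXPSPACE}$, and that inequivalent automata
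of this kind disagree on a word of at most doubly exponential length.
Both results come from a \emph{refutation theorem}: inequivalence can always be
proved in an equational calculus from exponentially many lemmas, with stack
contents stored as straight-line programs.
The proof has two main parts. The first folds a stack into a small cyclic one
whenever one of its symbols outlives a long descent of the other stack.
The second shows that every lemma we need is determined by polynomially many
inspections of the stack, although each inspection can reach exponentially deep.
\end{abstract}

\section{Introduction}
\label{s:intro}

Whether two machines accept the same language is one of the oldest algorithmic
questions about automata. For deterministic pushdown automata (dpda) it is also
one of the least understood. The problem is decidable~\cite{sen}, but the
published bounds on its complexity are $\cl{P}$-hardness and a tower of
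exponentials~\cite{stir,jan14}. Chistikov and Majumdar~\cite{cm} settled the
case of a one-letter input alphabet with the help of straight-line programs,
and named this gap as the main question left by their classification.

This paper is about \emph{real-time} dpda, which read an input letter at every
move. Their alphabets, control states, and use of the stack are unrestricted,
and they subsume simple grammars and deterministic visibly pushdown automata.
Their equivalence problem was shown decidable by Romanovskii~\cite{rom} and
Oyamaguchi~\cite{oya}, a decade before the general case. Nevertheless, as
B\"ohm, G\"oller, and Jan\v{c}ar~\cite{bgj} point out, the complexity gap for
real-time dpda has been as wide as for all dpda.

Our main result is that equivalence of real-time dpda is in $\cl{EXPSPACE}$.
It suffices that \emph{one} of the two automata is real-time, and the other can
be an arbitrary dpda. We also show that, if two such automata are inequivalent,
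then they disagree on a word of length $2^{2^{n^{O(1)}}}$, where $n$ is their
size. Our proof does not cover the case where both automata have $\eps$-moves.

The usual way to attack the problem is to follow a shortest distinguishing word
and to rewrite the two configurations so that they differ only near the top of
the stack. Popping a single symbol, however, can take exponentially many input
letters. The differing parts then have exponential height, and there are doubly
exponentially many of them. We show that lemmas about an exponential family of
patterns are enough. The lemmas can mention stacks of doubly exponential
height, but these stacks are put together from pieces of earlier ones, so a
straight-line program of exponential size stores them all.

\smallskip\noindent
\textbf{Related work.}
Table~\ref{table} lists the known bounds. The tower bound is due to
Stirling~\cite{stir} and was made explicit by Jan\v{c}ar~\cite{jan14};
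see~\cite{js} for a comparison with bisimilarity.
Small bounds are known when the input alphabet~\cite{cm}, the stack
alphabet~\cite{bgj}, or the set of states~\cite{hjm} is trivial, and when the
number of turns of the stack is fixed~\cite{sen03}.
Decidability with only one real-time automaton is also from~\cite{oya}.

We use several ideas from this literature. Lemma~\ref{l:balance} is the
balancing step of S\'enizergues, Stirling, and
Jan\v{c}ar~\cite{sen,stir,jan12}. Replacing part of a configuration by the
solution of a cyclic equation appears in Jan\v{c}ar~\cite{jan12}.
Bounding how far one stack can fall while the other does not goes back to
Valiant~\cite{val} and, for real-time automata that accept by empty stack, to
Oyamaguchi, Honda, and Inagaki~\cite{ohi}. Our Lemma~\ref{l:fold} serves the
same purpose for acceptance by final state. The main new ingredient is the
polynomial bound on the number of inspections, proved in
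Subsection~\ref{ss:rounds}.

\begin{table}[t]
\caption{Complexity of equivalence for deterministic pushdown automata.}
\label{table}
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
Automata & Lower bound & Upper bound\\
\hline
One-counter & $\cl{NL}$ & $\cl{NL}$~\cite{bgj}\\
Unary & $\cl{P}$ & $\cl{P}$~\cite{cm}\\
Real-time with one state & $\cl{P}$ & $\cl{P}$~\cite{hjm}\\
Real-time & $\cl{P}$ & $\cl{EXPSPACE}^{*}$\\
One real-time, one arbitrary & $\cl{P}$ & $\cl{EXPSPACE}^{*}$\\
Arbitrary & $\cl{P}$ & $\cl{TOWER}$~\cite{stir,jan14}\\
\hline
\end{tabular}
\begin{quote}
Legend: a star marks a bound proved in this paper. In both cases the best
published bound was $\cl{TOWER}$.
\end{quote}
\end{table}

\section{Preliminaries}
\label{s:pre}

\subsubsection*{Pushdown automata.}
A \emph{dpda} has a set $Q$ of $m$ states, an input alphabet $A$, and a stack
alphabet $\Gamma$. Each pair $pX \in Q\Gamma$ either has a single move
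$pX \xrightarrow{\eps} q$ or is a \emph{frame}. A frame is marked accepting or
rejecting, and for each $a \in A$ it has exactly one move
$pX \xrightarrow{a} q\gamma$, where $|\gamma| \le 2$.
The initial configuration is a frame from which the stack cannot be emptied.
A word is accepted if it leads to a configuration with an accepting frame on
top. The dpda is \emph{real-time} if all pairs are frames.

The usual dpda with final states can be put in this form in polynomial time,
and real-time automata stay real-time. Add a bottom symbol and a sink, and
record in the state whether a final state has been seen since the last letter.
Merge every $\eps$-computation that does not pop its first symbol with the move
that follows it, or send it to the sink if it diverges. Finally, treat suffixes
of pushed words as single symbols.

We fix two dpda with initial frames $c_1$ and $c_2$, the second one real-time.
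We give them the same states and disjoint stack alphabets, and regard them as
one automaton of size $n$. A stack word is \emph{real-time} if all its symbols
belong to the second automaton. \emph{Exponential} means at most $2^{n^{O(1)}}$.

\subsubsection*{Heads and exits.}
Order $A^*$ by length and then lexicographically, and add a greatest element
$\infty$. This is a well-order, and $u < v$ is equivalent to $xuy < xvy$.

A \emph{head} is a word $h = p\gamma \in Q\Gamma^*$, which we identify with the
result of its $\eps$-moves. Its \emph{height} $|h|$ is its number of stack
symbols. A head either is a state or begins with a frame, and in the second
case it is \emph{proper}. We write $h \cdot u$ for the head reached by reading
$u$. This is defined if the stack is nonempty before each letter.
A state $q$ is an \emph{exit} of $h$ if $h \cdot u = q$ for some $u$, and the
least such $u$ is the \emph{exit word} $w(h,q)$.
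By the standard bound on shortest runs, there is an exponential $M \ge 2$ such
that any head $h'$ reachable from $h$ is reached by a word of length at most
$M(|h| + |h'|)$. In particular $|w(h,q)| \le M|h|$.
For a real-time head we also have $|w(h,q)| \ge |h|$.

For $L \subseteq A^*$, let $L \cdot u = \{v : uv \in L\}$.
For a tuple of languages $\bar L = (L_q)_{q \in Q}$, the language $h(\bar L)$
consists of the words $u$ such that $h \cdot u$ begins with an accepting frame,
and the words $uv$ such that $h \cdot u = q$ and $v \in L_q$.

\subsubsection*{Distinguishing words.}
Let $\delta(L,L')$ be the least word in the symmetric difference of $L$ and
$L'$, or $\infty$ if $L = L'$. The following facts are immediate:
\begin{align}
\delta(L,L'') &\ge \min\{\delta(L,L'),\, \delta(L',L'')\}, \label{e:ultra}\\
\delta(L,L') &\le u\,\delta(L \cdot u,\, L' \cdot u), \label{e:quot}\\
\delta(h(\bar L), h(\bar L')) &=
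  \min\{w(h,q)\,\delta(L_q, L'_q) : q \text{ is an exit of } h\}. \label{e:cong}
\end{align}
Equality holds in~\eqref{e:quot} if $u$ is a prefix of $\delta(L,L')$.
By~\eqref{e:ultra}, replacing $L'$ with a language $L''$ such that
$\delta(L',L'') > \delta(L,L')$ does not change $\delta(L,L')$.

\subsubsection*{Straight-line programs.}
We use straight-line programs with a suffix operation (see~\cite{l12}).
Each rule defines a word as a concatenation of explicit words and suffixes of
words defined earlier, where a suffix is given by its length in binary.
Any one symbol of such a word can be computed in polynomial time, so these
words can be scanned and compared in polynomial space.

\section{Refutations and the refutation theorem}
\label{s:ref}

A \emph{tail} is a symbol $Z$ that stands for a $Q$-indexed tuple of languages.
A \emph{stack} is a word $\beta = \gamma Z$ with $\gamma \in \Gamma^*$, and its
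height is $|\beta| = |\gamma|$. A \emph{term} is a word $hZ$ with $h$ a head.
It is \emph{proper} if $h$ is, and \emph{bare} otherwise.
\emph{Expressions} are built from terms by formal quotients $e \cdot u$.
There are three kinds of tails.
\begin{itemize}
\item A \emph{free} tail $Z$ has no definition. The terms $qZ$ are
  \emph{variables}.
\item For an \emph{alias} $Z$, each $qZ$ is defined by an expression over tails
  introduced earlier.
\item \emph{Constants} come in pairs $\kappa_1, \kappa_2$, and each $q\kappa_i$
  is defined by a proper term over $\kappa_1$ or $\kappa_2$. Such definitions
  have a unique solution.
\end{itemize}
Components that we leave unspecified are never used and get a fixed constant
value. An \emph{assignment} $\sigma$ of languages to variables gives each
expression a language. A \emph{fact} $\varphi$ is an equation between
expressions or the symbol $\false$. We write $\delta_\sigma(\varphi)$, or just
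$\delta(\varphi)$, for the value of $\delta$ on the two sides, and we put
$\delta(\false) = \eps$.

A \emph{lemma} $\Sigma \vdash \varphi$ consists of a finite set of equations
and a fact. A \emph{derivation} of it starts with $\Sigma$ on a blackboard and
ends with $\varphi$ there. It may erase facts, introduce defined tails, discard
unused ones, and apply the following rules.
\begin{enumerate}
\item[(R1)] \emph{Equality.} Use reflexivity, symmetry, transitivity, the
  definitions of tails, and the identities $(hZ) \cdot u = (h \cdot u)Z$ and
  $(e \cdot u) \cdot v = e \cdot uv$.
\item[(R2)] \emph{Quotient.} From $e = e'$ infer $e \cdot u = e' \cdot u$.
\item[(R3)] \emph{Congruence.} From $q\beta = q\beta'$ for all exits $q$ of $h$
  infer $h\beta = h\beta'$.
\item[(R4)] \emph{Fixpoint.} Let $\beta_1, \beta_2$ be stacks and
  $S_1, S_2 \subseteq Q$. Suppose that, for each $i$ and $q \in S_i$, the term
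  $q\kappa_i$ is defined as some $h\kappa_j$, all exits of $h$ lie in $S_j$, and
  $q\beta_i = h\beta_j$ is on the blackboard. Infer $q\beta_i = q\kappa_i$ for
  each $i$ and $q \in S_i$.
\item[(R5)] \emph{Clash.} From an equation between a term with an accepting top
  frame and a term with a rejecting one, infer $\false$.
\item[(R6)] \emph{Instance.} Take an earlier lemma $\Sigma' \vdash \varphi'$ and
  substitute stacks for its free tails. From the instance of $\Sigma'$ infer the
  instance of $\varphi'$.
\end{enumerate}

\begin{definition}
A \emph{refutation} is a sequence of lemmas with derivations whose last lemma
is $\{c_2Z = c_1Z'\} \vdash \false$, for some tails $Z, Z'$. Stack words are
written as straight-line programs, which different lemmas may share. The
\emph{space} of the refutation is the total size of the statements of its
lemmas plus the maximum size of a blackboard.
\end{definition}

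\begin{theorem}[refutation theorem]
\label{th:ref}
Two inequivalent dpda, at least one of which is real-time, have a refutation of
exponential space.
\end{theorem}

\begin{pidea}
We keep a family of equations with variables, called \emph{types}, and for each
type a table of proved consequences. A table is complete if, whenever the
equation fails, some entry fails on a smaller word. Take the least word at
which some table is incomplete, and follow it. All tables can be trusted on
smaller words, and we use them to keep the stack under control until we derive
a new entry for the incomplete table.

An entry may equate a variable with a high stack. To continue from it, we have
to inspect the actual value of the variable and pass to a more specific type.
The main task is to end this process after polynomially many inspections, so
that exponentially many types suffice. For each of the $m$ variables we
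remember the deepest place in the stack from which its language can be
regenerated, and we restart whenever we find a deeper one. Each inspection then
either gets below one more of these places or improves what we know about a
variable. \qed
\end{pidea}

\noindent
The proof is in Section~\ref{s:proof}. We first derive the consequences.

\section{Decision problems for real-time dpda}
\label{s:app}

\subsection{Shortest distinguishing words}

\begin{lemma}
\label{l:sound}
If two dpda have a refutation of space $S$, then they disagree on a word of
length $2^{O(S^2)}$.
\end{lemma}

\begin{proof}
Say that a rule or a lemma has \emph{loss} $\lambda$ if, under every
assignment, the length of $\delta$ for its conclusion is at least the minimum
length of $\delta$ for its hypotheses, minus $\lambda$.
Rules (R1), (R3), and (R5) have loss $0$. So does (R4): if $\mu$ and $\pi$ are
the minimum lengths for its hypotheses and its conclusions, then
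$\pi \ge \min\{\mu, 1 + \pi\}$ by~\eqref{e:ultra} and~\eqref{e:cong}.
Rule (R2) has loss at most $S$, and (R6) has the loss of the lemma it uses.

We may assume that no blackboard repeats, so each derivation has $2^{O(S)}$
steps. If the first $j$ lemmas have loss $\lambda$, then the next one has loss
$2^{O(S)}(\lambda + S)$. There are at most $S$ lemmas, so the last has loss
$2^{O(S^2)}$. Since $c_1$ and $c_2$ have no exits, its hypothesis compares the
languages of the two automata. \qed
\end{proof}

\noindent
Together with Theorem~\ref{th:ref}, this gives the following bound.

\begin{theorem}
\label{th:word}
Two inequivalent dpda of size $n$, at least one of which is real-time, disagree
on a word of length $2^{2^{n^{O(1)}}}$.
\end{theorem}

\subsection{Equivalence}

\begin{theorem}
\label{th:equiv}
Equivalence of two dpda, at least one of which is real-time, is in
$\cl{EXPSPACE}$.
\end{theorem}

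\begin{proof}
A nondeterministic machine guesses a refutation step by step, keeping only the
statements of the lemmas and the current blackboard. Each step can be checked
in space polynomial in the size of these data. By Theorem~\ref{th:ref} and
Lemma~\ref{l:sound}, the machine recognizes inequivalence in exponential space.
Now apply Savitch's theorem. \qed
\end{proof}

\section{Proof of Theorem~\ref{th:ref}}
\label{s:proof}

\subsection{Following an equation}
\label{ss:follow}

Fix an assignment. To \emph{follow} a derived equation with $\delta = x < \infty$
is to take quotients of both sides by the successive letters of $x$.
By~\eqref{e:quot}, the current value of $\delta$ is always the unread part of
$x$. A frame on top of one side \emph{deviates} if none of its exit words is a
prefix of the unread part. If it does not deviate, then reading an exit word
pops it, and we next test the frame that this exposes.

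For a frame $F$, the \emph{shape fact} $\Sh_F(e)$ is the equation $e = FZ$,
where $Z$ is the alias with $qZ = e \cdot w(F,q)$ for all exits $q$ of $F$.
This alias is part of the notation and is not counted among the aliases used
below.

\begin{lemma}
\label{l:balance}
From $F\beta = e$ one can derive $\Sh_F(e)$ and the equations
$e \cdot w(F,q) = q\beta$. If $F$ deviates, then $\Sh_F(e)$ has the same
$\delta$ as $F\beta = e$.
\end{lemma}

\begin{proof}
The derivation uses (R2) and (R3). Let $x = \delta(F\beta = e)$.
By~\eqref{e:quot}, $w(F,q)\,\delta(q\beta = qZ) \ge x$ for each exit $q$.
If $F$ deviates, these inequalities are strict, so
$\delta(F\beta = FZ) > x$ by~\eqref{e:cong}. \qed
\end{proof}

A \emph{test word} of $F$ is an exit word of $F$ or a word $a w_1 \ldots w_j$,
where $a \in A$, $j \ge 0$, and $w_i$ is an exit word of the top frame of
$F \cdot a w_1 \ldots w_{i-1}$. Note that $j \le 2$.

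\begin{lemma}
\label{l:step}
Suppose $\Sh_F(e)$ is derived and has $\delta = x \notin \{\eps, \infty\}$.
Then $x = ux'$ for a test word $u = a w_1 \ldots w_j$, and one can derive a fact
with $\delta = x'$ of one of two forms: $\Sh_G(e \cdot u)$, where $G$ is the top
frame of $F \cdot u$, or $e \cdot u = e \cdot w$, where $w \le u$ is an exit
word of $F$.
\end{lemma}

\begin{proof}
Follow $e = FZ$ for one letter, and then until a frame on the right deviates or
the right side becomes bare. In the first case apply Lemma~\ref{l:balance}, and
in the second the definition of $Z$. \qed
\end{proof}

\noindent
The next lemma applies when one side descends for a long time and the other
does not. Put $B = 16M^2 + 2$ and $K = (8MB)^{m+2}$.

\begin{lemma}[folding]
\label{l:fold}
Let $h\beta = h'\beta'$ be a derived equation with $\delta < \infty$, where $h$
and $h'$ are real-time, $1 \le |h| \le M+1$, and $|h'| = K$.
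Suppose that, as we follow it, all symbols of $h'$ are popped without a
deviation, while the head above $\beta$ stays proper.
Let $l_i = y_i$ be the equation reached when $i$ of them have been popped.
Then, for some $k \ge 1$, one can derive $c = y_k$ with the same $\delta$ as
$l_k = y_k$, where $c$ is a proper term over a constant. The heads in $c$ and
in the definitions of the constants are real-time and have height at most
$3KM$.
\end{lemma}

\begin{proof}
Let $g_i$ be the height of $l_i$ above $\beta$, so that $|g_{i+1} - g_i| \le M$.
Choose $k$ to maximize $f(i) = 16Mg_i + i$ on $[0,K]$.
The function $f(i) + i$ grows by at most $B$ per step.
Since $f(0) \le 2B$ and $f(k) \ge K$, we have $k \ge (8MB)^{m+1}$.

For each $E = (8MB)^j$ with $1 \le j \le m+1$, choose an index $a$ that
minimizes $f(i) + i$ on $[k-E, k]$. Its value is at most
$f(k-E) + k - E \le f(k) + k - E$, so $E/B \le k - a \le E$.
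Write $y_i = u_i\tau_2$, where $\tau_2$ is the stack of $y_k$ and $|u_i| = k - i$.
The sets of exits of $u_0, \ldots, u_k$ are nonempty and decreasing. Hence two
consecutive chosen indices $a < a'$ give the same set $S_2$. With $D = k - a$
and $D' = k - a'$, we have $D \ge 8MD'$ and $D \ge 64M^2$.

By the choice of $a$, we have $g_a - g_i \le D/(8M)$ for $a \le i \le k$.
So we can write $l_i = h_i\tau_1$ for these $i$, where
$|h_a| \le D/(8M) + M + 1$ and the head above $\tau_1$ stays proper throughout.
Let $S_1$ be the set of exits of $h_a$. Their exit words have length at most
$D/4$. Let $N = |\delta(l_k = y_k)|$.

For $q \in S_1$, take the quotient of $l_a = y_a$ by $w(h_a,q)$. This gives
\[
  q\tau_1 = s_q\tau_2, \qquad |s_q| \ge 3D/4, \qquad |\delta| \ge N + 3D/4,
\]
where all exits of $s_q$ lie in $S_2$. For $p \in S_2$, take the quotient of
$y_{a'} = l_{a'}$ by $w(u_{a'},p)$, which has length at most $D/8$.
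If the right side reaches some $q\tau_1$ on the way or at the end, then
$q \in S_1$, and we continue from $s_q\tau_2$. This gives
\[
  p\tau_2 = t_p, \qquad |\delta| \ge N - D/8,
\]
where $t_p$ is a proper head over some $\tau_j$ with all its exits in $S_j$.

Define $q\kappa_1$ and $p\kappa_2$ by these right-hand sides, with $\kappa_j$
in place of $\tau_j$. Rule (R4) gives $q\tau_j = q\kappa_j$ for $q \in S_j$.
Let $\pi_j$ be the minimum length of $\delta$ for these equations. Then
\[
  \pi_1 \ge \min\{N + 3D/4,\ 3D/4 + \pi_2\}, \qquad
  \pi_2 \ge \min\{N - D/8,\ 1 + \pi_1,\ 1 + \pi_2\}.
\]
It follows that $\pi_1, \pi_2 \ge N - D/8$, and then that $\pi_1 > N$.
The exits of $h_k$ lie in $S_1$, so $l_k$ can be replaced by $c = h_k\kappa_1$
without changing $\delta$. All heads used have height at most $3KM$. \qed
\end{proof}

\subsection{Types and tables}
\label{ss:types}

\subsubsection*{Small sets.}
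Call a set of words or heads \emph{small} if its cardinality and the lengths of
its members are exponential. We fix in advance the small sets from which all
short parts of our lemmas will come.

Let $\cU$ be the set of factors of test words. For a set $\cH$ of heads, let
$\cH^{(1)}$ consist of all heads $(q\gamma) \cdot u$, where $q \in Q$,
$u \in \cU$, and $\gamma$ has length at most $1$ or is a suffix of the stack
word of a member of $\cH$. Write $\cH^{(j)}$ for the result of $j$ such steps.
If $\cH$ is small and $j$ is polynomial, then $\cH^{(j)}$ is small. Put
\[
  R = (m+1)^3, \qquad J = Rm(Rm+1), \qquad \cH_0 = Q^{(2J+4)}.
\]
A \emph{skeleton} is a list of at most $J$ aliases in which each bare term is
undefined or is defined as $hZ$, with $h \in \cH_0$ and $Z$ earlier in the list.
Words act on its terms through the moves and the definitions.
The \emph{route} from one term to another, both with heads in $\cH_0$, is the
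least word that leads from the first to the second, if there is one.
Let $\cW$ be the set of suffixes of words $rv$, where $r$ is a route in some
skeleton and $v \in \cU$. There are exponentially many skeletons, so $\cW$ is
small. So are
\[
  \cH_1 = \{F \cdot u : F \text{ a frame},\ u \in \cW\}, \qquad
  \cH_2 = \cH_1^{(2J+4)}, \qquad \cH_3 = \cH_2^{(1)}.
\]
Fix an exponential $C \ge 6KM$ such that all members of $\cW$ and $\cH_3$ are
shorter than $C/2$. We only use constants defined by real-time heads of height
at most $C$.

\subsubsection*{Types.}
The free tails of a type are its \emph{base} $\bot$ and its \emph{leaves}.
A \emph{main} term or stack is a real-time one over $\bot$ or over a constant.
A \emph{side} term is a real-time term over a leaf, or a term over an alias.
All aliases in a type are defined by main and side terms.
A word $w'v$ with $v \ne \eps$ \emph{overshoots} a main term $U$ at $p\bot$,
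with \emph{remainder} $v$, if $w'$ leads from $U$ to $p\bot$.

An \emph{entry} is $\false$ or a fact of one of the following kinds, where $\xi$
is a variable:
\begin{itemize}
\item an \emph{external fact} $e = e'$ or $\Sh_G(e)$, where each of $e, e'$ is
  $\xi \cdot u$ with $u \in \cW$, or is a term over a leaf with head in $\cH_2$;
\item a \emph{binding} $\xi = U$, where $U$ is a proper main term;
\item a \emph{description} $\xi = hZ$, where $h \in Q^{(1)}$ is proper and $Z$ is
  an alias.
\end{itemize}
A \emph{type} consists of a \emph{goal} $\Sh_F(U)$, with $U$ a proper main term,
and a set of entries called \emph{premises}. For each exit word of $F$ that
overshoots $U$, say at $p\bot$ with remainder $v$, the premises contain a
\emph{link} $p\bot \cdot v = gZ$, where $g \in \cH_1^{(2)}$ and $Z$ is a fresh
leaf.

The \emph{table} of a type initially holds its premises. We add entries one at a
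time, each derived as a lemma from the goal and the premises.
A table has at most one binding and one description per variable, and each
added description introduces one alias. Terms and leaves in the definitions of
aliases count as occurring wherever these aliases occur.

The \emph{current} types are as follows.
\begin{itemize}
\item The \emph{initial} type has the goal $\Sh_{c_1}(c_2\kappa)$ for some
  constant $\kappa$. It has no premises and no free tails.
\item A \emph{root} has a goal $\Sh_F(h\bot)$ with $h \in \cH_3$, and only links
  as premises.
\item A \emph{child} of a current type $P$ has a goal $\Sh_F(U)$, where $U$ is
  obtained from a main term in the table of $P$ by removing at most $2MC$ top
  symbols, changing the state, and reading a word from $\cU$.
  Besides its links, it \emph{inherits} all bindings of base variables in the
  table of $P$. For some base variables it also inherits the description from
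  the closest ancestor that has one. Chains of types starting at a root are
  limited to length $R$.
\end{itemize}
As tables grow, new children appear, and the old ones are kept.
A type has at most $m(Rm+1)$ variables, so a type and its ancestors have at
most $J$ aliases.

\begin{myclaim}
\label{c:count}
Only exponentially many entries can ever be added.
\end{myclaim}

\begin{proof}
There are exponentially many roots. The list of bindings and descriptions in a
table only grows and has polynomial length. A child is determined by the
current lengths of these lists in its ancestors, together with polynomially
many choices from exponential ranges. So each type ever has exponentially many
children. The depth is polynomial, so there are exponentially many types, and
each has exponentially many possible external facts. \qed
\end{proof}

\subsubsection*{Complete tables.}
A type is \emph{complete at} $x \in A^*$ if its table contains $\false$ or if,
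for every assignment under which its goal has $\delta = x$, some entry of its
table has $\delta < x$.

\begin{lemma}
\label{l:extend}
Suppose a current type $P$ is not complete at $x_*$, and all current types are
complete at all smaller words. Then a new entry for the table of $P$ can be
derived. The blackboard holds exponentially many facts at a time, with
quotients by words of exponential length. Each stack word in them is a
concatenation of explicit words of exponential length and at most two suffixes
of stack words in existing goals and tables.
\end{lemma}

Lemma~\ref{l:extend} implies Theorem~\ref{th:ref}. As long as some current type
is incomplete at some word, take the least such word and apply the lemma.
By Claim~\ref{c:count}, this stops after exponentially many stages.
Each new entry or goal adds exponentially many symbols to the shared
straight-line program, and raises the maximum stack height at most by a factor
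of two plus an exponential. So lengths of suffixes have exponentially many
bits, and the total space is exponential. At the end the initial type is
complete at all words. It has no variables, so its only possible entry is
$\false$. If the automata are inequivalent, this entry is present, and the
lemmas up to this one form a refutation.

\subsection{Extending a table: proof of Lemma~\ref{l:extend}}
\label{ss:extend}

Fix an assignment under which the goal of $P$ has $\delta = x_*$ and all entries
of its table have $\delta \ge x_*$. Every external fact with $\delta < x_*$ is
then a new entry. We stop as soon as we derive any new entry.

\subsubsection*{Checkpoints and pairs.}
A main stack is \emph{old} if it has height at most $5C$ or is a suffix of a
stack in the goal or the table of $P$. It is \emph{admissible} if it is an old
stack with at most $C$ more symbols on top. Both classes are closed under
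suffixes. The derivation passes through facts of two kinds.

A \emph{checkpoint} is a derived fact $\Sh_F(h\alpha)$ with $\delta \le x_*$,
where $h \in \cH_3$ is proper and real-time and $\alpha$ is admissible.
It comes with derived equations $h\alpha \cdot w(F,q) = t_q$ for all exits $q$
of $F$, where the \emph{anchors} $t_q$ are main or side terms.
The goal is a checkpoint: the links provide anchors for the exit words that
overshoot, and the other exit words lead to main terms.

A \emph{pair} is a derived equation with $\delta < x_*$ between two terms.
Each is a main term with a head in $\cH_2$ over an admissible stack, except that
one may be a side term. A side term $s$ over an alias must have a \emph{trail}.
This is a description $\xi = t$ in the table and a word $v$ that leads from $t$
to $s$ through terms over aliases, such that $v\,\delta < x_*$.
Following the pair extends $v$ and preserves this inequality.

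A side term with a trail can be made external. Let $r \le v$ be the route from
$t$ to $s$. By~\eqref{e:quot},
\[
  r\,\delta(\xi \cdot r = s) \ \ge\ x_* \ >\ v\,\delta \ \ge\ r\,\delta,
\]
so replacing $s$ by $\xi \cdot r$ does not change the $\delta$ of the pair.

\begin{myclaim}
\label{c:pair}
From a pair one can derive a new entry or a checkpoint with no greater $\delta$.
\end{myclaim}

\begin{proof}
Follow the pair, unfolding definitions whenever a side becomes bare.
If neither side is a proper main term, we obtain a new external equation.
Suppose one side is a variable $\xi$ and the other is a proper main term $y$.
If $\xi$ has no binding, then $\xi = y$ is a new entry. Otherwise replace $\xi$
by its binding, which does not change $\delta$.

Eventually a frame $F$ on one side deviates. If the other side is a side term,
make it external, and Lemma~\ref{l:balance} gives a new external fact.
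Otherwise the other side is a proper main term $y$. Since its last replacement,
it has popped some symbols and read part of an exit word. So it has a head in
$\cH_3$ over an admissible stack. Lemma~\ref{l:balance} gives the checkpoint
$\Sh_F(y)$ and its anchors. \qed
\end{proof}

\begin{myclaim}
\label{c:plain}
From a checkpoint $\Sh_F(y)$ in which the whole stack of $y$ is old, one can
derive a new entry, or a checkpoint or pair with smaller $\delta$.
\end{myclaim}

\begin{proof}
If $\delta = \eps$, rule (R5) gives $\false$. Otherwise try to \emph{evaluate}
$y \cdot u$ for every test word $u$ of $F$: read $u$, unfold definitions, and,
on reaching a variable with letters still to read, use its binding or else its
description. Suppose this fails after a prefix $u'$, at a variable $\xi$ that
has neither. Let $Z$ be the alias defined by the anchors. Then $y = FZ$ is
derivable, and $\xi = (F \cdot u')Z$ is a new description.

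Now suppose that every test word $u$ evaluates to a term $y_u$. Each
replacement uses an entry with $\delta \ge x_*$ and comes after at least one
letter. Hence
\begin{equation}
\label{e:eval}
  u\,\delta(y \cdot u = y_u) > x_*.
\end{equation}
If $y_u$ is a main term, it has a head in $Q^{(1)}$ over an old stack.
Apply Lemma~\ref{l:step} to get a test word $u$ and a fact with $\delta = x'$,
where $ux' \le x_*$.

Suppose this fact is $\Sh_G(y \cdot u)$. If $y$ reaches a base variable during
or at the end of $u$, we have a new external fact. Otherwise we have a
checkpoint, anchored by the evaluations of the test words $u\,w(G,q)$.

Suppose the fact is $y \cdot u = y \cdot w$ with $w \le u$. If both sides reach
base variables, we have a new external fact. Otherwise derive $y_u = y_w$, which
has $\delta = x'$ by~\eqref{e:eval}. At least one side is a main term.
If the other is over an alias, then the last description used and the word $v$
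read after it form a trail, because $|v| < |u|$. So this is a pair. \qed
\end{proof}

\begin{myclaim}
\label{c:rounds}
From a checkpoint $\Sh_F(h\alpha)$ with $\delta < x_*$ and $|\alpha| \ge 4C$,
one can derive a new entry, or a checkpoint or pair with smaller $\delta$.
No side terms occur in the result or its anchors.
\end{myclaim}

We prove Claim~\ref{c:rounds} in the next subsection. To prove the lemma, apply
Claim~\ref{c:plain} to the goal. From then on $\delta < x_*$. Apply
Claim~\ref{c:pair} to each pair, Claim~\ref{c:plain} to each checkpoint with
$|\alpha| < 4C$, and Claim~\ref{c:rounds} to each other checkpoint.
The value of $\delta$ decreases from one checkpoint to the next, so we reach a
new entry.

We have assumed that heads over aliases lie in $\cH_0$ and heads over leaves lie
in $\cH_2$. To see this, note that every side term above arises from the
right-hand side of a link, a description, or an alias definition. It does so by
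reading part of a test word, popping some symbols, and reading part of an exit
word. This amounts to two steps of the operation $\cH \mapsto \cH^{(1)}$.
Only such side terms enter new aliases. A type and its ancestors have at most
$J$ aliases, so the assumption follows by induction on the order in which these
were created.

Finally, the blackboard needs only the table of $P$, one checkpoint with its
anchors, the equation being followed, and the data listed at the end of the
next subsection. Admissible stacks and the terms above have the form stated in
the lemma.

\subsection{Details: proof of Claim~\ref{c:rounds}}
\label{ss:rounds}

We use other types as lemmas, substituting $\alpha$ for their base and suffixes
of $\alpha$ for their leaves. We denote this substitution by $[\alpha]$, and we
write $\alpha_d$ for $\alpha$ without its top $d$ symbols. A variable has
\emph{depth} $d$ if its tail is replaced by $\alpha_d$.
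Since $\alpha$ is real-time, a word of length $j$ pops at most $j$ of its
symbols.

\subsubsection*{Covers.}
For each $p \in Q$ we keep a \emph{cover}, which is a derived equation
\[
  p\alpha = h_p\,\alpha_{d(p)}, \qquad
  h_p \in \cH_1^{(1)} \text{ real-time}, \qquad d(p) \le C.
\]
At first $h_p = p$ and $d(p) = 0$. An \emph{attempt} is a sequence of
\emph{rounds} with the covers fixed. It either proves the claim or finds a cover
with a larger $d(p)$. In the second case we start a new attempt from the same
checkpoint. This can happen at most $mC$ times.

\subsubsection*{The type of a round.}
A round starts with a \emph{level} $\ell \in \{0, \ldots, m\}$ and a derived fact
$\Sh_H(U[\alpha])$ whose $\delta$ is at most that of the checkpoint.
In the first round, $\ell = 0$, $H = F$, and $U = h\bot$.
We choose a type $P'$ with the goal $\Sh_H(U)$. It is a root in the first round
and a child of the previous round's type afterwards.

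For each exit word of $H$ that overshoots $U$, at $p\bot$ with remainder $v$,
read $v$ from the cover of $p$:
\[
  (h_p\,\alpha_{d(p)}) \cdot v = g\,\alpha_d, \qquad
  g \in \cH_1^{(2)}, \qquad d(p) \le d \le C + M.
\]
Take the link $p\bot \cdot v = gZ$, and let $[\alpha]$ send $Z$ to $\alpha_d$.
The \emph{rank} of this leaf is $|\{q : d(q) \le d\}|$. The rank of a description
is the least rank of a leaf occurring in it, or $m+1$ if there is none.
Among the latest descriptions of base variables in this attempt, let $P'$
inherit exactly those of rank greater than $\ell$. We maintain the invariant
\begin{equation}
\label{e:inv}
  \text{every leaf of $P'$ has rank greater than $\ell$.}
\end{equation}
It holds for inherited leaves by construction, and in the first round because
$d(p) \le d$. For the fresh leaves of later rounds we check it below.

The instances of the goal and of all premises of $P'$ are derived. So (R6)
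gives the instance of any entry of its table. If $\false$ is there, we are done.
Otherwise \emph{select} an entry whose instance has the least $\delta$.
Since $P'$ is complete below $x_*$, this $\delta$ is smaller than that of the
goal. The selected entry is not inherited. Indeed, an inherited entry was in
the table of an earlier round, so its $\delta$ is at least that of the entry
selected then, and $\delta$ never increases during an attempt.

\subsubsection*{Simplifying the selected entry.}
Without increasing $\delta$, we pass to an external fact or to an equation
\begin{equation}
\label{e:touch}
  \xi \cdot r = U', \qquad r \in \cW, \qquad
  U' \text{ a main term in the table of } P',
\end{equation}
where $\xi$ is the variable bound or described by the selected entry.
All values of $\delta$ here refer to instances under $[\alpha]$.

A binding already has the form~\eqref{e:touch}. For a description $\xi = t$,
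follow it and maintain an equation $\xi \cdot r = s$ in which $r$ is the route
from $t$ to $s$. If the top frame $G$ of $s$ deviates, we get the external fact
$\Sh_G(\xi \cdot r)$. If $s$ is bare and is defined by a term over a leaf or by
a main term, we get an external fact or~\eqref{e:touch}.
Otherwise $s$ moves to a term $s'$ over an alias, by an exit word $v$ or, with
$v = \eps$, by a definition. If $rv$ is the route to $s'$, continue.
If the route is $r' < rv$, then~\eqref{e:quot} gives
$\delta(\xi \cdot r' = s') > \delta(\xi \cdot rv = s')$, and we pass to the
external fact $\xi \cdot rv = \xi \cdot r'$.

An external fact proves the claim. In its instance, each expression evaluates
to a head in $\cH_2$ over some $\alpha_d$ with $d \le 3C$. So the instance is a
pair or a checkpoint. In the second case we get anchors by reading the exit
words, since $|\alpha_d| \ge C > M$.

\subsubsection*{Inspecting the stack.}
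We are left with the instance of~\eqref{e:touch}. Its left side evaluates to
$g\alpha_e$, where $g \in \cH_1$ is proper and $e$ exceeds the depth of $\xi$.
Follow this equation. Whenever the head on the left is used up, move the next
symbol of $\alpha$ into it and increase $e$.
Say that the right side \emph{stops} when one of its frames deviates or the
head of $U'$ is used up. We take the first of the following three events,
breaking ties in the order listed.

\smallskip\noindent
\emph{Case 1: $e > C$.}
Now $\alpha_e$ is old. Keep following the equation until the right side stops.
If the left side becomes bare, replace it by its definition or by its binding
in the table of $P$. If it is a variable with no binding, we have a new binding
for $P$.

Consider the symbols that are on the left at the start of this case or just
after a replacement. Suppose one of them comes to the top and is not popped
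during the next $(K+1)M$ letters, and the right side does not stop during this
time. Then Lemma~\ref{l:fold} applies from the first moment in this interval at
which the right side starts a frame. We resume from the equation $c = y_k$ that
it gives and count this as a replacement. The stack of $c$ is old, and at least
one more letter has been read.

When the right side stops, the left side therefore has an old stack with at
most $C/2 + (K+1)M \le C$ more symbols. This stack is admissible.
If a frame on the right deviates, Lemma~\ref{l:balance} gives a checkpoint with
main terms as anchors. If the head of $U'$ is used up, we have a pair.

\smallskip\noindent
\emph{Case 2: the right side stops.}
The left side has a head in $\cH_1^{(1)}$ over $\alpha_e$. We get a checkpoint
or a pair as at the end of Case~1.

\smallskip\noindent
\emph{Case 3: a frame $H'$ on the left deviates.}
Let the equation be $g'\alpha_e = U''[\alpha]$. Here $e \le C$, the term $U''$ is
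proper, and $g'$ is a frame or is obtained from $g$ by popping.
At most $2MC$ letters have been read, so $U''$ has the form required for the
goal of a child of $P'$.

Suppose an exit word $w'v$ of $H'$ overshoots $U''$ at some $p\bot$ with
$d(p) < e$. Since $w'$ does not pop $H'$, the quotient by $w'$ is
\[
  p\alpha = (g' \cdot w')\,\alpha_e.
\]
This is a cover with a larger $d(p)$, and the attempt ends.

Otherwise start the next round with the fact $\Sh_{H'}(U''[\alpha])$ from
Lemma~\ref{l:balance} and the level $\ell' = |\{q : d(q) < e\}|$.
Each fresh leaf of that round comes from a state $p$ with $d(p) \ge e$ and has
depth at least $d(p)$. So its rank exceeds $\ell'$, which proves~\eqref{e:inv}.

\subsubsection*{The number of rounds.}
It remains to show that an attempt needs at most $R$ rounds, so that all the
types we chose exist. A round that is followed by another has selected a
binding or a description of some variable $\xi$, and this entry was not
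inherited.

Suppose $\xi$ belongs to a leaf of depth $d$. Then $e > d$ in Case~3, so $\ell'$
is at least the rank of this leaf. By~\eqref{e:inv}, the level increases.

Suppose $\xi$ is a base variable. Let $\Phi$ be the number of base variables
that have bindings plus the sum of the ranks of their latest descriptions,
taken over all base variables that have one in this attempt.
Bindings are always inherited. A description is superseded only if it was not
inherited, and so had rank at most $\ell$. By~\eqref{e:inv}, its successor has
rank greater than $\ell$. Thus $\Phi$ never decreases, and it increases in this
round.

Since $\Phi \le m(m+2)$, at most $m(m+2)$ rounds are of the second kind.
Since $\ell \le m$, at most $m$ consecutive rounds are of the first kind.
With the last round, the total is at most $(m+1)(m(m+2)+1) = R$.

On the blackboard we keep the checkpoint, the covers, the instances of the
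latest bindings and descriptions of base variables, the current equation, and
the equations needed for Lemma~\ref{l:fold}. Each stack in them consists of an
explicit head, at most one suffix of a stored stack word, and at most one
admissible stack. This completes the proofs of Claim~\ref{c:rounds},
Lemma~\ref{l:extend}, and Theorem~\ref{th:ref}. \qed

\section{Corollaries and discussion}
\label{s:disc}

\subsubsection*{Few states and short exit words.}
The exponential in Theorem~\ref{th:ref} has two sources, the number of states
and the length of exit words. The set $\cU$ has size polynomial in $n$ and $M$,
the numbers $R$ and $J$ are polynomial in $m$ alone, and $K = M^{O(m)}$.
Hence every quantity called exponential in Section~\ref{s:proof} is at most
$(nM)^{m^{O(1)}}$. This gives the following.

\begin{corollary}
Consider pairs of dpda in the form of Section~\ref{s:pre}, one of them
real-time, with a fixed number of states and with $M$ bounded by a fixed
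polynomial in $n$. For such pairs equivalence is in $\cl{PSPACE}$, and shortest
distinguishing words have at most exponential length.
\end{corollary}

\subsubsection*{The role of $\eps$-moves.}
Symbols of the first automaton occur only as the frames of shape facts and in
heads over aliases. This is why it may have $\eps$-moves.
For the second automaton we used, in Lemma~\ref{l:fold} and in the depth bounds
of Subsection~\ref{ss:rounds}, that a letter pops at most one symbol.
With $\eps$-moves a single letter can reach an arbitrarily deep part of the
stack, and both arguments break down. We do not know whether
Theorem~\ref{th:equiv} holds for two arbitrary dpda.

\subsubsection*{Lower bounds.}
A real-time dpda of size $n$ can accept a single word of length
$2^{n^{\Omega(1)}}$, by expanding a straight-line program on its stack.
So Theorem~\ref{th:word} is at most one exponential away from optimal.
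No lower bound beyond $\cl{P}$-hardness is known for the decision problem.

\begin{thebibliography}{99}

\bibitem{bgj}
B\"ohm, S., G\"oller, S., Jan\v{c}ar, P.:
Equivalence of deterministic one-counter automata is NL-complete.
In: STOC (2013). arXiv:1301.2181

\bibitem{cm}
Chistikov, D., Majumdar, R.:
Unary pushdown automata and straight-line programs.
In: ICALP (2014). arXiv:1403.0509

\bibitem{hjm}
Hirshfeld, Y., Jerrum, M., Moller, F.:
A polynomial algorithm for deciding bisimilarity of normed context-free
processes. Theoret. Comput. Sci. 158 (1996)

\bibitem{jan12}
Jan\v{c}ar, P.:
Decidability of DPDA language equivalence via first-order grammars.
In: LICS (2012). See also arXiv:1010.4760

\bibitem{jan14}
Jan\v{c}ar, P.:
Equivalences of pushdown systems are hard. In: FoSSaCS (2014)

\bibitem{js}
Jan\v{c}ar, P., Schmitz, S.:
Bisimulation equivalence of first-order grammars is ACKERMANN-complete.
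In: LICS (2019). arXiv:1901.07170

\bibitem{l12}
Lohrey, M.:
Algorithmics on SLP-compressed strings: a survey.
Groups Complexity Cryptology 4 (2012)

\bibitem{oya}
Oyamaguchi, M.:
The equivalence problem for real-time DPDAs. J. ACM 34 (1987)

\bibitem{ohi}
Oyamaguchi, M., Honda, N., Inagaki, Y.:
The equivalence problem for real-time strict deterministic languages.
Information and Control 45 (1980)

\bibitem{rom}
Romanovskii, V.Yu.:
The equivalence problem for real-time deterministic pushdown automata.
Cybernetics 22 (1986)

\bibitem{sen}
S\'enizergues, G.:
$L(A) = L(B)$? Decidability results from complete formal systems.
Theoret. Comput. Sci. 251 (2001)

\bibitem{sen03}
S\'enizergues, G.:
The equivalence problem for $t$-turn DPDA is co-NP. In: ICALP (2003)

\bibitem{stir}
Stirling, C.:
Deciding DPDA equivalence is primitive recursive. In: ICALP (2002)

\bibitem{val}
Valiant, L.G.:
Decision procedures for families of deterministic pushdown automata.
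Ph.D. thesis, University of Warwick (1973)

\end{thebibliography}

\end{document}
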